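\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{blackbox}[thm]{Blackbox}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IP}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Bone}{B^{1/3}_{3,1}}
\newcommand{\Bc}{B^{1/3}_{3,c(\mathbb{N})}}
\newcommand{\Binf}{B^{1/3}_{3,\infty}}

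\title{The Hodge resolvent, vortex stretching, and Onsager's conjecture\\
on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huynh's theorem that weak solutions of the Euler
equation in $L^3_t\Bone$ conserve energy on a compact Riemannian manifold with
boundary. We smooth the velocity by a resolvent of the Hodge Laplacian. The
energy flux then has an exact formula, free of curvature and boundary terms,
and one elementary energy estimate controls it. In the pressure-free
formulation, the same proof covers the larger space $L^3_t\Bc$.
\end{abstract}

\section{Introduction}

\subsection{Onsager's conjecture}

An ideal incompressible fluid with velocity $\V$ and pressure $\mathfrak p$
obeys the Euler equation
\begin{equation}\label{eq:Euler}
\left\{\begin{array}{rll}
\partial_t\V+\Div(\V\otimes\V)&=-\grad\mathfrak p&\text{ in }I\times M\\
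\Div\V&=0&\text{ in }I\times M\\
\ip{\V}{\nu}&=0&\text{ on }I\times\partial M.
\end{array}\right.
\end{equation}
Throughout, $I$ is an open interval, $M$ is a compact, oriented, smooth
Riemannian manifold of dimension $n\ge2$ with smooth (possibly empty) boundary,
and $\nu$ is the outward unit normal.

Onsager predicted that $\frac13$ of a derivative is the threshold for
conservation of the energy $\|\V(t)\|_{L^2}^2$. On flat spaces without boundary,
conservation was proved in \cite{Eyi94,CET94} and pushed to the space
$L^3_t\Bc$ in \cite{CCFS08}. Its failure below the threshold is due to Isett
\cite{Ise18}. Bounded Euclidean domains are treated in
\cite{BT18,DN18,BTW19,NN19,DI24}, by mollifying in the interior and controlling
the energy flux, pressure included, near the boundary. On
$\mathbb T^2\times\mathbb R_+$ the pressure can be avoided by reflection
\cite{RRS18}.

Isett and Oh \cite{IO16} handled closed manifolds by using the Hodge heat flow
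as a mollifier. Huynh \cite{Huy19} carried this method over to manifolds with
boundary, and obtained:

\begin{fact*}
A weak solution $(\V,\mathfrak p)$ of \eqref{eq:Euler} with
$\V\in L^3_t\Bone$ conserves energy. So does a Hodge--Leray (pressure-free) weak
solution in the same space.
\end{fact*}

His proof develops the analyticity of the heat flow on $L^p$ and $W^{1,p}$, a
class of distributions on which the flow acts, and a Duhamel formula for a
commutator, whose curvature and boundary terms are then estimated. The sequel
\cite{Huy20} constructs the heat kernel microlocally. It allows a weaker interior
condition on $\V$, but assumes a decay condition near $\partial M$ that involves
$\mathfrak p$.

We prove both statements of the Fact without a heat flow or a commutator
estimate. The second is obtained in the larger space $L^3_t\Bc$
(Theorem~\ref{thm:main}).

\subsection{Motivation behind the approach}

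Let $u$ be divergence-free and tangent to $\partial M$. We smooth it at scale
$\eps$ by solving
\[
v+\eps^2\delta dv=u,\qquad \iota_\nu v=0,\quad \iota_\nu dv=0\text{ on }\partial M.
\]
The advantage over the heat flow is that the remainder $w=u-v$ is explicit: it
equals $\eps^2\delta\omega$, where $\omega=dv$ is the smoothed vorticity. One
integration by parts turns the energy flux into
\[
\int_M\ip{u\otimes u}{\nabla v}
=\int_M\left(w^iw_k+\eps^2\omega^{ij}\omega_{kj}\right)\nabla_iv^k .
\]
The last term is the classical \textbf{vortex stretching} term. If $u$ has
$\frac13$ of a derivative in $L^3$, we expect $w$ and $\eps\nabla v$ to have size
$\eps^{1/3}$, which makes the flux bounded. If they have size $o(\eps^{1/3})$,
the flux tends to zero. To prove these bounds, we test the equations for $v$ and
$\omega$ against forms of the type $|\alpha|\alpha$.

\subsection{Blackboxes}

Besides standard Riemannian calculus, we use four classical linear results,
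stated in Subsection~\ref{subsec:prelim}: the boundedness of the Leray
projection, the div--curl inequality, the smooth solvability of the problem
above, and the description of Besov spaces by real interpolation. No result of
\cite{Huy19,Huy20,IO16} and no resolvent or semigroup bound is assumed.
Section~\ref{sec:Onsager} proves the theorem from one linear estimate, and
Section~\ref{sec:resolvent} proves that estimate.

\subsection{For the specialists}

The following ideas come from earlier work.
\begin{itemize}
\item Smoothing by a symmetric function of the Hodge Laplacian, which preserves
incompressibility, is the idea of \cite{IO16}. The choice of absolute boundary
conditions, the Hodge--Leray formulation and the cutoff argument of
Subsection~\ref{subsec:justification} are from \cite{Huy19}.
\item On flat space, $(1-\eps^2\Delta)^{-1}$ is Germano's differential filter
\cite{Ger86}, known in large eddy simulation for having an explicit subgrid
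stress. An exact relation between flux and vortex stretching for the Gaussian
filter appears in \cite{Joh20}. Making the flux quadratic in the remainder goes
back to \cite{CET94}.
\item $L^p$ resolvent bounds for the Hodge Laplacian are known in several
settings \cite{Miy80,MM09}. Testing against $|\alpha|^{p-2}\alpha$ is classical,
and its parabolic version is used in \cite{IO16,Huy19}.
\end{itemize}
Our contribution is the use of the resolvent in this problem. Its flux identity
(Lemma~\ref{lem:flux}) replaces the commutator analysis, and the only linear
bound it calls for (Theorem~\ref{thm:resolvent}) has a direct proof.

\section{Common notation}

\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C$ depending only on $M$, unless we say
otherwise. $A\sim B$ means $A\lesssim B\lesssim A$.
\item $\X$ and $\Omega^k$ denote the vector fields and $k$-forms that are smooth
up to the boundary. We identify $\X$ with $\Omega^1$ by the metric. With $\iota$
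the interior product,
$\Omega^k_N=\{\alpha\in\Omega^k:\iota_\nu\alpha=0\text{ on }\partial M\}$.
\item $\nabla$, $d$, $\delta$ are the Levi-Civita connection, the exterior
derivative and the codifferential. On $\X$, $\delta=-\Div$. Indices are abstract.
\item $\ip{\cdot}{\cdot}$ is the fiber metric, with the usual factor $1/k!$ on
$k$-forms and their covariant derivatives. We set
$\IP{\alpha}{\beta}=\int_M\ip{\alpha}{\beta}$ and
$\mathcal D(\alpha,\beta)=\IP{d\alpha}{d\beta}+\IP{\delta\alpha}{\delta\beta}$.
\item $\|\cdot\|_p$ is the $L^p(M)$ norm, and
$\|X\|_{W^{1,3}}=\|X\|_3+\|\nabla X\|_3$. Spaces such as $L^3$ and $\Bone$
consist of vector fields on $M$, and $L^3_tY=L^3(I;Y)$.
\item $M_{<r}=\{x:\dist(x,\partial M)<r\}$. We fix $r_0>0$ so that normal
geodesics identify $M_{<2r_0}$ with $\partial M\times[0,2r_0)$, and put
$\widetilde\nu=-\nabla\dist(\cdot,\partial M)$ there. If $\partial M=\emptyset$,
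all terms on $\partial M$ or $M_{<r}$ are zero.
\end{itemize}

\section{Onsager's conjecture}\label{sec:Onsager}

\subsection{Summary of preliminaries}\label{subsec:prelim}

\begin{defn}
The \textbf{Leray projection} $\PP$ is the $L^2$-orthogonal projection onto the
closure of $\{X\in\Omega^1_N:\Div X=0\}$. For $X\in L^3$ and $0<\eps\le1$, the
\textbf{$K$-functional} is
\[
K(\eps,X)=\inf_{\phi\in\X}\left(\|X-\phi\|_3+\eps\|\phi\|_{W^{1,3}}\right).
\]
\end{defn}

Note that $K(\eps,\cdot)$ is a norm, that $K$ is nondecreasing in $\eps$, and
that $K(1,X)=\|X\|_3$.

\begin{blackbox}[Leray projection; {\cite[Section 2.4]{Sch95}}]\label{bb:Leray}
$\PP$ is bounded on $L^3$ and on $W^{1,3}$, and
$\PP\X=\{X\in\Omega^1_N:\Div X=0\}$.
\end{blackbox}

\begin{blackbox}[Div--curl inequality; {\cite[Section 4]{ISS99}},
{\cite[Theorem A]{Li20}}]\label{bb:divcurl}
For $X\in\PP\X$, we have $\|X\|_{W^{1,3}}\lesssim\|X\|_3+\|dX\|_3$.
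\end{blackbox}

\begin{blackbox}[Solvability; {\cite[Chapter 5, Section 9]{Tay11}}]
\label{bb:solve}
For $u\in\X$ and $\eps>0$, there is a unique $v\in\Omega^1_N$ such that
$dv\in\Omega^2_N$ and $v+\eps^2(d\delta+\delta d)v=u$.
\end{blackbox}

\begin{blackbox}[Besov spaces; {\cite[Lemma 3.1.3, Theorem 6.2.4]{BL76}},
with charts and extension]\label{bb:Besov}
For $q\in[1,\infty]$, we have $B^{1/3}_{3,q}=(L^3,W^{1,3})_{1/3,q}$. That is,
\[
\|X\|_{B^{1/3}_{3,q}}\sim
\big\|\big(2^{j/3}K(2^{-j},X)\big)_{j\ge0}\big\|_{\ell^q}.
\]
\end{blackbox}

We write $\Bc$ for the closed subspace of $\Binf$ on which this sequence tends to
$0$. It contains $\Bone$.

By Blackbox~\ref{bb:Leray}, $\PP\X$ is dense in the Banach spaces
$\PP L^3=L^3\cap\PP L^2$ and $\PP W^{1,3}$. Also, $\PP$ is bounded on $\Bone$,
and replacing $\phi$ by $\PP\phi$ gives
\begin{equation}\label{eq:K}
\inf_{\phi\in\PP\X}\left(\|u-\phi\|_3+\eps\|\phi\|_{W^{1,3}}\right)
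\lesssim K(\eps,u)\qquad\forall u\in\PP L^3 .
\end{equation}

We also need three elementary facts.
\begin{itemize}
\item \textbf{Green's formula}: for $C^1$ forms $\alpha,\beta$ of degrees $k$ and
$k+1$,
\begin{equation}\label{eq:Green}
\IP{d\alpha}{\beta}=\IP{\alpha}{\delta\beta}
+\int_{\partial M}\ip{\alpha}{\iota_\nu\beta}.
\end{equation}
\item In particular, $\int_MX(f)=0$ for $X\in\PP\X$ and $f\in C^\infty(M)$.
\item For a smooth form $\alpha$ and $0<r\le r_0$,
\begin{equation}\label{eq:trace}
\int_{\partial M}|\alpha|^3+\frac1r\int_{M_{<r}}|\alpha|^3
\lesssim\int_M\left(|\alpha|^3+|\alpha|^2|\nabla\alpha|\right).
\end{equation}
Indeed, along each normal geodesic, $h=|\alpha|^3$ satisfies
$\sup_{[0,r_0]}h\le\int_0^{r_0}(h/r_0+|h'|)$. Now integrate over $\partial M$.
\end{itemize}

\begin{defn}
For $u\in\PP\X$, the \textbf{resolvent} $R_\eps u$ is the field $v$ of
Blackbox~\ref{bb:solve}.
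\end{defn}

\begin{lem}\label{lem:basic}
Let $u\in\PP\X$ and $v=R_\eps u$. Then $v\in\PP\X$ and
\begin{equation}\label{eq:res}
v+\eps^2\delta dv=u .
\end{equation}
Moreover, $R_\eps$ is symmetric with respect to $\IP{\cdot}{\cdot}$.
\end{lem}

\begin{proof}
Pair the equation for $v$ with $d\delta v$. The forms $u,v,dv$ have no normal
part, so \eqref{eq:Green} gives
\[
\IP{u}{d\delta v}=0,\qquad \IP{\delta dv}{d\delta v}=0,\qquad
\IP{v}{d\delta v}=\|\delta v\|_2^2 .
\]
Hence $\|\delta v\|_2^2+\eps^2\|d\delta v\|_2^2=0$, and $\delta v=0$. If
$v'=R_\eps u'$, then $\IP{u}{v'}=\IP{v}{v'}+\eps^2\IP{dv}{dv'}$, which is
symmetric.
\end{proof}

The next theorem says that $R_\eps u$ attains the infimum in $K(\eps,u)$ up to a
constant. We prove it in Section~\ref{sec:resolvent}.

\begin{thm}[Resolvent estimate]\label{thm:resolvent}
There is $\eps_0=\eps_0(M)\in(0,1]$ such that for $0<\eps\le\eps_0$ and
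$u\in\PP\X$,
\begin{equation}\label{eq:resest}
\|u-R_\eps u\|_3+\eps\|R_\eps u\|_{W^{1,3}}\lesssim K(\eps,u).
\end{equation}
\end{thm}

From now on $\eps\le\eps_0$. Since $K(\eps,u)\le\|u\|_3$, the resolvent extends
to a bounded operator $R_\eps:\PP L^3\to\PP W^{1,3}$. By density, the extension
is symmetric and satisfies \eqref{eq:resest}.

\subsection{The two formulations}

We use the definitions of \cite{Huy19}.

\begin{defn}
Let $\V\in L^2_{\mathrm{loc}}(I;\PP L^2)$.
\begin{itemize}
\item $(\V,\mathfrak p)$ is a \textbf{weak solution} if
$\mathfrak p\in L^1_{\mathrm{loc}}(I\times M)$ and
\begin{equation}\label{eq:weak}
\iint_{I\times M}\ip{\V}{\partial_t\mathcal X}
+\ip{\V\otimes\V}{\nabla\mathcal X}+\mathfrak p\Div\mathcal X=0
\end{equation}
for every smooth $\mathcal X$ compactly supported in
$I\times(M\setminus\partial M)$.
\item $\V$ is a \textbf{Hodge--Leray weak solution} if
\begin{equation}\label{eq:HL}
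\iint_{I\times M}\ip{\V}{\partial_t\mathcal X}
+\ip{\V\otimes\V}{\nabla\mathcal X}=0
\qquad\forall\mathcal X\in C_c^\infty(I;\PP\X).
\end{equation}
\end{itemize}
\end{defn}

The last two lines of \eqref{eq:Euler} are encoded in $\V=\PP\V$. As in
\cite{Huy19}, $M$ includes its boundary, so $\mathfrak p$ is integrable on
$J\times M$ for each compact $J\subset I$.

\subsection{Passing between the formulations}\label{subsec:justification}

For $0<r\le r_0$, write $[f]_r=r^{-1/3}\|f\|_{L^3(M_{<r})}$.

\begin{lem}[Strip decay]\label{lem:strip}
If $u\in\Bone\cap\PP L^3$, then $[u]_r\lesssim\|u\|_{\Bone}$, and
$[\ip{u}{\widetilde\nu}]_r\to0$ as $r\downarrow0$.
\end{lem}

\begin{proof}
By \eqref{eq:K}, we can choose $\phi_j\in\PP\X$ with $\phi_0=0$ and
$\|u-\phi_j\|_3+2^{-j}\|\phi_j\|_{W^{1,3}}\lesssim K(2^{-j},u)$. Put
$u_j=\phi_{j+1}-\phi_j$, so that $u=\sum_{j\ge0}u_j$ in $L^3$. By
\eqref{eq:trace} and H\"older's inequality,
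\[
[u_j]_r\lesssim\|u_j\|_3^{2/3}\|u_j\|_{W^{1,3}}^{1/3}
\lesssim2^{j/3}K(2^{-j},u).
\]
Summing in $j$ gives the first claim. Each $\ip{u_j}{\widetilde\nu}$ is smooth
and vanishes on $\partial M$, so $[\ip{u_j}{\widetilde\nu}]_r\to0$. The second
claim follows by dominated convergence for the series.
\end{proof}

\begin{thm}\label{thm:formulation}
If $(\V,\mathfrak p)$ is a weak solution and $\V\in L^3_t\Bone$, then $\V$ is a
Hodge--Leray weak solution.
\end{thm}

\begin{proof}
Fix $\mathcal X\in C_c^\infty(J;\PP\X)$, where $J\subset I$ is a compact
interval. In this proof constants may depend on $\mathcal X$. Take a smooth
$\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on
$[1,\infty)$. Set $\chi_r=\chi(\dist(\cdot,\partial M)/r)$. Testing
\eqref{eq:weak} with $\chi_r\mathcal X$ gives
\[
\iint\chi_r\big(\ip{\V}{\partial_t\mathcal X}
+\ip{\V\otimes\V}{\nabla\mathcal X}\big)
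=-\iint\mathfrak p\ip{\mathcal X}{\nabla\chi_r}
-\iint\ip{\V}{\nabla\chi_r}\ip{\V}{\mathcal X}.
\]
As $r\downarrow0$, the left side tends to the integral in \eqref{eq:HL}. On the
right, $\nabla\chi_r$ vanishes outside $M_{<r}$. On $M_{<r}$ it is an $O(1/r)$
multiple of $\widetilde\nu$, while $|\ip{\mathcal X}{\widetilde\nu}|\lesssim r$.
Since $\operatorname{vol}(M_{<r})\lesssim r$, H\"older's inequality bounds the
right side by a constant times
\[
\iint_{J\times M_{<r}}|\mathfrak p|
+\int_J[\V(t)]_r\,[\ip{\V(t)}{\widetilde\nu}]_r\,\mathrm dt .
\]
The first term tends to $0$. By Lemma~\ref{lem:strip}, the last integrand tends
to $0$ for a.e.\ $t$ and is $\lesssim\|\V(t)\|_{\Bone}^2$. So the second term
tends to $0$ as well.
\end{proof}

\subsection{The nonlinear term}

For $u\in\PP L^3$, define the \textbf{energy flux}
$\Pi_\eps(u)=\IP{u\otimes u}{\nabla R_\eps u}$.

\begin{lem}[Flux identity]\label{lem:flux}
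Let $u\in\PP\X$, $v=R_\eps u$, $w=u-v$ and $\omega=dv$. Then
\begin{equation}\label{eq:flux}
\Pi_\eps(u)=\int_M\left(w^iw_k+\eps^2\omega^{ij}\omega_{kj}\right)\nabla_iv^k .
\end{equation}
Consequently,
\begin{equation}\label{eq:fluxbound}
|\Pi_\eps(u)|\lesssim\eps^{-1}K(\eps,u)^3\qquad\forall u\in\PP L^3 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Pi_\eps(u)=\IP{\nabla_uv}{u}$ and
$\IP{\nabla_uv}{v}=\frac12\int_Mu(|v|^2)=0$. Therefore
\[
\Pi_\eps(u)=\IP{\nabla_uv}{w}=\IP{\nabla_wv}{w}+\IP{\nabla_vv}{w}.
\]
The first term is the first term of \eqref{eq:flux}. For the second, let
$\mathcal L_v$ be the Lie derivative on forms. As $1$-forms,
$\nabla_vv=\mathcal L_vv-\frac12d|v|^2$, so $d(\nabla_vv)=\mathcal L_v\omega$.
Since $w=\eps^2\delta\omega$ and $\omega\in\Omega^2_N$, Green's formula gives
\[
\IP{\nabla_vv}{w}=\eps^2\IP{\mathcal L_v\omega}{\omega}.
\]
From $(\mathcal L_v\omega)_{ij}=v^k\nabla_k\omega_{ij}+\omega_{kj}\nabla_iv^k
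+\omega_{ik}\nabla_jv^k$ we get
\[
\ip{\mathcal L_v\omega}{\omega}
=\tfrac12v(|\omega|^2)+\omega^{ij}\omega_{kj}\nabla_iv^k .
\]
The term $v(|\omega|^2)$ integrates to zero because $v\in\PP\X$. This proves
\eqref{eq:flux}.

By H\"older's inequality and \eqref{eq:resest},
\[
|\Pi_\eps(u)|\lesssim
\left(\|w\|_3^2+\eps^2\|\nabla v\|_3^2\right)\|\nabla v\|_3
\lesssim\eps^{-1}K(\eps,u)^3 .
\]
Both sides of \eqref{eq:fluxbound} are continuous on $\PP L^3$, so the bound
extends by density.
\end{proof}

\subsection{Proof of Onsager's conjecture}

\begin{thm}[Onsager's conjecture]\label{thm:main}
Assume that either
\begin{enumerate}
\item $\V$ is a Hodge--Leray weak solution and $\V\in L^3_t\Bc$ (for instance,
$\V\in L^3_t\PP\Bone$), or
\item $(\V,\mathfrak p)$ is a weak solution and $\V\in L^3_t\Bone$.
\end{enumerate}
Then
\[
\int_I\eta'(t)\,\|\V(t)\|_2^2\,\mathrm dt=0\qquad\forall\eta\in C_c^\infty(I).
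\]
Hence $\|\V(t)\|_2$ equals a constant for a.e.\ $t\in I$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formulation}, case 2 is contained in case 1. Fix $\eta$ and
$\eps$. Let $\Phi_\tau$ be a standard mollifier in time, and write
$f_\tau=\Phi_\tau*f$. For $\tau$ small, $t$ near $\supp\eta$ and $X\in\PP\X$,
testing \eqref{eq:HL} with $\Phi_\tau(t-\cdot)X$ gives
\[
\IP{\partial_t\V_\tau(t)}{X}=\IP{(\V\otimes\V)_\tau(t)}{\nabla X}.
\]
As $(\V\otimes\V)_\tau(t)\in L^{3/2}$, this extends by density to
$X\in\PP W^{1,3}$. Take $X=R_\eps\V_\tau(t)$. Since $R_\eps$ is symmetric,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\IP{\V_\tau}{R_\eps\V_\tau}
=\IP{(\V\otimes\V)_\tau}{\nabla R_\eps\V_\tau}.
\]
Multiply by $\eta$, integrate by parts in $t$, and let $\tau\downarrow0$. On
$\supp\eta\times M$ we have $\V_\tau\to\V$ and
$\nabla R_\eps\V_\tau\to\nabla R_\eps\V$ in $L^3$, and
$(\V\otimes\V)_\tau\to\V\otimes\V$ in $L^{3/2}$. Thus
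\[
-\frac12\int_I\eta'\,\IP{\V}{R_\eps\V}=\int_I\eta\,\Pi_\eps(\V).
\]
Now let $\eps=2^{-j}\to0$. By \eqref{eq:resest},
$\|\V-R_\eps\V\|_3\lesssim\eps^{1/3}\|\V\|_{\Binf}$, so the left side tends to
$-\frac12\int_I\eta'\|\V\|_2^2$. By \eqref{eq:fluxbound},
\[
|\Pi_\eps(\V(t))|\lesssim\big(2^{j/3}K(2^{-j},\V(t))\big)^3 .
\]
This tends to $0$ for a.e.\ $t$ and is $\lesssim\|\V(t)\|^3_{\Binf}$. By
dominated convergence, the right side tends to $0$.
\end{proof}

\begin{rem*}
The summability in $\Bone$ was used only in Lemma~\ref{lem:strip}, to admit test
fields that reach the boundary. We do not claim case 2 in the larger space
$\Bc$.
\end{rem*}

\section{The resolvent estimate}\label{sec:resolvent}

It remains to prove Theorem~\ref{thm:resolvent}. Call a form $\beta$
\textbf{admissible} if it is $C^1$ on $M$ and $\iota_\nu\beta=0$ on $\partial M$.

\subsection{An energy estimate in $L^3$}

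The first lemma is a form of Gaffney's classical identity (cf.\
\cite[Section 2.1]{Sch95}). We include its proof.

\begin{lem}\label{lem:Gaffney}
For $\alpha\in\Omega^k_N$ and an admissible $k$-form $\beta$,
\[
\big|\mathcal D(\alpha,\beta)-\IP{\nabla\alpha}{\nabla\beta}\big|
\lesssim\int_M|\alpha||\beta|+\int_{\partial M}|\alpha||\beta| .
\]
\end{lem}

\begin{proof}
Integration by parts gives
\[
\mathcal D(\alpha,\beta)-\IP{\nabla\alpha}{\nabla\beta}
=\IP{(d\delta+\delta d+\nabla^i\nabla_i)\alpha}{\beta}
+\int_{\partial M}\ip{\iota_\nu d\alpha-\nabla_\nu\alpha}{\beta}.
\]
The operator in the first term has order zero, by the Weitzenb\"ock formula. At
a boundary point, take an orthonormal basis $e_1,\dots,e_n$ with $e_n=\nu$. From
$d\alpha=\sum_ie_i\wedge\nabla_{e_i}\alpha$ we get
\[
\iota_\nu d\alpha-\nabla_\nu\alpha=-\sum_ie_i\wedge\iota_\nu\nabla_{e_i}\alpha .
\]
The term $i=n$ is orthogonal to $\beta$, since $\iota_\nu\beta=0$. For $i<n$,
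differentiating $\iota_\nu\alpha=0$ along $\partial M$ gives
$\iota_\nu\nabla_{e_i}\alpha=-\iota_{\nabla_{e_i}\nu}\alpha$, which is
$O(|\alpha|)$.
\end{proof}

\begin{lem}[Energy estimate]\label{lem:energy}
There is $\eps_0=\eps_0(M)\in(0,1]$ with the following property. Let
$0<\eps\le\eps_0$, $\alpha\in\Omega^k_N$ and $0\le F\in L^3(M)$. Suppose that
\begin{equation}\label{eq:hyp}
\IP{\alpha}{\beta}+\eps^2\mathcal D(\alpha,\beta)
\le\int_MF\left(|\beta|+\eps|\nabla\beta|\right)
\end{equation}
for every admissible $k$-form $\beta$. Then $\|\alpha\|_3\le4\|F\|_3$.
\end{lem}

\begin{proof}
The form $\beta=|\alpha|\alpha$ is admissible. Its derivative is
$|\alpha|\nabla\alpha+d|\alpha|\otimes\alpha$ where $\alpha\ne0$, and $0$
elsewhere. Hence
\[
|\nabla\beta|\le2|\alpha||\nabla\alpha|,\qquad
\ip{\nabla\alpha}{\nabla\beta}\ge|\alpha||\nabla\alpha|^2 .
\]
By Lemma~\ref{lem:Gaffney}, \eqref{eq:trace} and Young's inequality, there are
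constants $C,C_0$ depending only on $M$ such that
\[
\mathcal D(\alpha,\beta)
\ge\int_M|\alpha||\nabla\alpha|^2
-C\int_M\left(|\alpha|^3+|\alpha|^2|\nabla\alpha|\right)
\ge\frac12\int_M|\alpha||\nabla\alpha|^2-C_0\int_M|\alpha|^3 .
\]
Choose $\eps_0\le 1$ with $C_0\eps_0^2\le\frac12$. Then \eqref{eq:hyp} yields
\begin{align*}
\frac12\int_M|\alpha|^3+\frac{\eps^2}2\int_M|\alpha||\nabla\alpha|^2
&\le\int_M\left(F|\alpha|^2+2\eps F|\alpha||\nabla\alpha|\right)\\
&\le\int_M\left(F|\alpha|^2+2F^2|\alpha|\right)
+\frac{\eps^2}2\int_M|\alpha||\nabla\alpha|^2 .
\end{align*}
The gradient terms cancel. H\"older's inequality leaves
$\|\alpha\|_3^3\le2\|F\|_3\|\alpha\|_3^2+4\|F\|_3^2\|\alpha\|_3$, which forces
$\|\alpha\|_3\le4\|F\|_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:resolvent}}

Let $u,\phi\in\PP\X$ and $v=R_\eps u$. We apply Lemma~\ref{lem:energy} twice,
using \eqref{eq:Green} and \eqref{eq:res} each time.
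\begin{enumerate}
\item \textbf{Velocity.} Take $\alpha=v-\phi\in\Omega^1_N$, for which
$\delta\alpha=0$. Since $dv\in\Omega^2_N$, we have
$\IP{dv}{d\beta}=\IP{\delta dv}{\beta}$. So for admissible $1$-forms $\beta$,
\[
\IP{\alpha}{\beta}+\eps^2\mathcal D(\alpha,\beta)
=\IP{u-\phi}{\beta}-\eps^2\IP{d\phi}{d\beta}.
\]
\item \textbf{Vorticity.} Take $\alpha=\eps\,dv\in\Omega^2_N$, for which
$d\alpha=0$. For admissible $2$-forms $\beta$,
\[
\IP{\alpha}{\beta}+\eps^2\mathcal D(\alpha,\beta)
=\eps\IP{v+\eps^2\delta dv}{\delta\beta}
=\eps\IP{u-\phi}{\delta\beta}+\eps\IP{d\phi}{\beta}.
\]
\end{enumerate}
Since $|d\beta|+|\delta\beta|\lesssim|\nabla\beta|$, in both cases
\eqref{eq:hyp} holds with $F=C(|u-\phi|+\eps|d\phi|)$ for some $C=C(M)$.
Therefore
\[
\|v-\phi\|_3+\eps\|dv\|_3\lesssim\|u-\phi\|_3+\eps\|\phi\|_{W^{1,3}} .
\]
Now $\|u-v\|_3\le\|u-\phi\|_3+\|v-\phi\|_3$, and Blackbox~\ref{bb:divcurl} gives
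\[
\eps\|v\|_{W^{1,3}}\lesssim\eps\|dv\|_3+\|v-\phi\|_3+\eps\|\phi\|_3 .
\]
Altogether,
\[
\|u-v\|_3+\eps\|v\|_{W^{1,3}}\lesssim\|u-\phi\|_3+\eps\|\phi\|_{W^{1,3}} .
\]
Taking the infimum over $\phi\in\PP\X$ and using \eqref{eq:K}, we obtain
\eqref{eq:resest}. \qed

\end{document}
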